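# A direct proof that every space embeds in a pseudoradial space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sleziak proved that every topological space embeds in a pseudoradial space, and that the axioms $T_0$ and $T_1$ can be preserved. We prove all three statements with one construction. The extension is pseudoradial by the way it is defined, and a single choice of a family of least cardinality shows that the original space is a subspace. The proof uses only the definitions and the axiom of choice.

## 1. Introduction

A *sequence* here is indexed by an infinite limit ordinal, called its *length*. A space is *pseudoradial* if every non-closed set $A$ contains a sequence converging to a point outside $A$. For an infinite cardinal $\kappa$, the space is *$\kappa$-sequential* if sequences of length at most $\kappa$ suffice.

**Theorem (Sleziak [8]).** *Every topological space $X$ is a subspace of a pseudoradial space $Y$ that is $T_0$ if $X$ is $T_0$, and $T_1$ if $X$ is $T_1$. If $X$ has weight at most $\kappa$, with $\kappa$ infinite, then $Y$ can be taken $\kappa$-sequential.*

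### Previous results

Pseudoradial spaces were introduced by Herrlich [6]. Arhangel'skii, Isler and Tironi [1] asked whether every space embeds in one. Zhou [9] proved this under Martin's Axiom for $T_1$ spaces of countable tightness, and Sleziak [8] proved the full theorem. A note in the arXiv version of [8] credits the statement without separation axioms to the earlier master's thesis of E. Murtinová, which I have not seen.

Sleziak's is the only proof of the full theorem that I know of. It has three parts.

1. A $T_0$ space embeds in a power of the Sierpiński space. These powers are shown to be pseudoradial by taking a minimal counterexample and retracting it onto its faces [8, Proposition 3.2].
2. The general case is reduced to spaces with one non-isolated point. This uses the theorem that the subspaces of members of a coreflective class form a coreflective class [2, Proposition 3.1].
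3. For $T_1$ spaces, the product topology is joined with the cofinite topology. Pseudoradiality is proved again by a second minimal counterexample, with different sequences for the finite and the infinite case [8, Proposition 3.5].

Two shortcuts are available. Part 2 can be bypassed by taking a product with an indiscrete space. Part 1 can be deduced from the Iwamura–Markowsky reduction of directed suprema to chains [7], although this moves the induction into the cited result. Neither shortcut gives the $T_1$ case.

### What is new

The known proof starts from a space that contains $X$ and works to show that it is pseudoradial. We instead prescribe the convergent sequences, which makes pseudoradiality automatic and the separation axioms easy to check.

It remains to show that $X$ has gained no new open sets. For this we take a smallest family of subbasic neighbourhoods of a point whose extensions have intersection inside a given open set. An infinite family gives a contradiction at once, and a finite family is the desired conclusion, so there is no base case to prove.

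This one paragraph, Step 3 below, replaces both minimal-counterexample arguments and the categorical reduction. The proof uses no products, retractions, closure operators or cofinite topology.

Section 2 is the complete proof. Section 3 is not needed for the Theorem. It recovers Sleziak's results on Sierpiński powers, on tightness and on the smallest coreflective class, and adds preservation of $T_0$ and $T_1$ to his tightness bound.

Several ingredients are classical. Coding a point by the open sets containing it underlies Alexandroff's embedding theorem [3, Theorem 2.3.26]. Realizing the points of a $T_1$ space as maximal families of open sets with a common point is familiar from domain theory; see [4]. Defining a topology by prescribed limits goes back to Fréchet [5]. Exhausting an infinite set by smaller initial segments is used in both [7] and [8].

## 2. Proof of the Theorem

Fix a subbase $\mathcal B$ of $X$ and an infinite cardinal $\kappa\ge|\mathcal B|$.

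**The points.** The *type* of $x\in X$ is
$$t(x)=\{U\in\mathcal B : x\in U\}.$$
For each family $S$ that is contained in some $t(x)$ but equal to none, add one *new* point $y$ and put $t(y)=S$. Let $Y\supseteq X$ be the resulting set. Every subfamily of a $t(x)$ is now the type of a point of $Y$. For $S\subseteq\mathcal B$ and $U\in\mathcal B$ put
$$[S]=\{y\in Y : S\subseteq t(y)\},\qquad [U]=[\{U\}].$$

**The topology.** For a sequence $(y_\xi)$ in $Y$ of length at most $\kappa$ and a point $y\in Y$, write $y_\xi\rightsquigarrow y$ if both of the following hold:

- **(a)** for each $U\in t(y)$, the sequence is eventually in $[U]$;
- **(b)** if $y$ is new, then no term of the sequence lies in $[t(y)]$.

Call $W\subseteq Y$ *open* if, whenever $y_\xi\rightsquigarrow y\in W$, the sequence is eventually in $W$. This condition is preserved by unions and finite intersections, so it defines a topology in which $y_\xi\rightsquigarrow y$ implies $y_\xi\to y$. By (a), each $[U]$ is open.

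**Step 1: $Y$ is $\kappa$-sequential.** If $A$ is not closed, then by definition some sequence with $y_\xi\rightsquigarrow y\notin A$ has cofinally many terms in $A$. These terms form a sequence in $A$ of length at most $\kappa$ that converges to $y$.

**Step 2: separation.** If $X$ is $T_0$, then distinct points of $Y$ have distinct types. The open sets $[U]$ therefore distinguish them, and $Y$ is $T_0$.

Let $X$ be $T_1$, so that $t(x)\subseteq t(x')$ implies $x=x'$ for $x,x'\in X$. Then $[t(x)]=\{x\}$ for $x\in X$. Indeed, if $z\in[t(x)]$, then $t(x)\subseteq t(z)\subseteq t(x')$ for some $x'\in X$. Hence $t(z)=t(x)$, so $z$ is not new and $z=x$.

Now let $y_\xi\rightsquigarrow y\ne z$. If $z\notin[t(y)]$, the sequence eventually avoids $z$ by (a). If $z\in[t(y)]$, then $y$ must be new, and the sequence avoids $z$ by (b). So $Y\setminus\{z\}$ is open for every $z$, and $Y$ is $T_1$.

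**Step 3: $X$ is a subspace of $Y$.** Since $[U]\cap X=U$ for $U\in\mathcal B$, every open subset of $X$ is the trace of an open subset of $Y$.

Conversely, let $W$ be open in $Y$ and let $x\in W\cap X$. For each $y\in[t(x)]$, the constant sequence satisfies $y,y,\ldots\rightsquigarrow x$. Hence $[t(x)]\subseteq W$, and we may choose
$$S\subseteq t(x)\ \text{ of least cardinality with }\ [S]\subseteq W.$$
Suppose that $\lambda=|S|$ is infinite, and write $S=\{U_\xi:\xi<\lambda\}$. By minimality, for each $\xi<\lambda$ there is a point
$$y_\xi\in[\{U_\eta:\eta<\xi\}]\setminus W.$$
Let $z$ be a point of type $S$, so that $z\in[S]\subseteq W$. Then $y_\xi\rightsquigarrow z$: the length is $\lambda\le\kappa$, condition (a) holds by the choice of the $y_\xi$, and (b) holds because $[t(z)]=[S]\subseteq W$. But the sequence never enters the open set $W$, a contradiction.

So $S$ is finite, and $[S]\cap X$ is an open neighbourhood of $x$ in $X$ contained in $W$. Thus $W\cap X$ is open in $X$. ∎

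## 3. Complements

### Powers of the Sierpiński space

Identify the $I$-th power of the Sierpiński space with the power set $\mathcal P(I)$, with subbase $U_i=\{a\subseteq I:i\in a\}$ for $i\in I$.

**Corollary 1** ([8, Proposition 3.2]). *For infinite $\kappa$, the space $\mathcal P(\kappa)$ is $\kappa$-sequential.*

*Proof.* For this subbase, every subfamily of a type is already a type. The construction adds no points, so $Y=X$. ∎

### The tightness bound

A space has *tightness* at most $\alpha$ if every point in the closure of a set is in the closure of a subset of size at most $\alpha$. Sleziak [8, Theorem 3.3] shows that, for infinite $\alpha$, such a space embeds in a $2^\alpha$-sequential space. A relative version of Step 3 gives this bound together with the separation axioms.

**Proposition 2.** *Let $\kappa$ be infinite. Suppose that $X$ has character at most $\kappa$, or tightness at most $\alpha$ where $2^\alpha\le\kappa$. Then $X$ is a subspace of a $\kappa$-sequential space that is $T_0$ if $X$ is $T_0$, and $T_1$ if $X$ is $T_1$.*

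*Proof.* Construct $Y$ using this $\kappa$, with $\mathcal B$ the whole topology of $X$. The inequality $|\mathcal B|\le\kappa$ was used only to bound $\lambda$ in Step 3. So it suffices to rule out that an open set $W\subseteq Y$ contains a point $x\in X$ lying in the closure of $X\setminus W$, taken in $X$. Suppose it does. As before, $[t(x)]\subseteq W$.

Either hypothesis gives a set $A\subseteq X\setminus W$ with $x\in\overline A$, and a family $R_*\subseteq t(x)$ of size at most $\kappa$, such that every $U\in t(x)$ contains $V\cap A$ for some $V\in R_*$. For character, take $A=X\setminus W$ and a local base at $x$. For tightness, take $|A|\le\alpha$ and one member of $t(x)$ for each trace on $A$ that occurs.

For $R\subseteq t(x)$ put
$$R^+=\{U\in t(x): V\cap A\subseteq U\text{ for some }V\in R\}.$$
This operation is monotone, $R\subseteq R^+=R^{++}$, and $R_*^+=t(x)$. Let
$$Z=\{y\in Y:\ y\in[R]\text{ implies }y\in[R^+]\text{ for all }R\subseteq t(x)\}.$$
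Then $Z$ contains $A$ and every point whose type has the form $R^+$. Also $Z\cap[R_*]\subseteq[t(x)]\subseteq W$.

Choose $S\subseteq t(x)$ of least cardinality $\lambda$ with $Z\cap[S]\subseteq W$. Then $\lambda\le\kappa$. Since $[S]$ misses $A$ and $x\in\overline A$, the cardinal $\lambda$ is infinite. Enumerate $S$ in order type $\lambda$, with initial segments $S_\xi$ for $\xi<\lambda$, and choose $y_\xi\in(Z\cap[S_\xi])\setminus W$.

A point $z$ of type $S^+$ lies in $Z\cap[S]\subseteq W$. We have $y_\xi\in[S_\xi^+]$, and $S^+$ is the increasing union of the $S_\xi^+$, so (a) holds for $z$. No $y_\xi$ lies in $[S]\supseteq[S^+]$, so (b) holds. Thus $y_\xi\rightsquigarrow z\in W$, a contradiction. ∎

### The smallest coreflective class

A class of spaces is *coreflective* if it is closed under topological sums and quotient images. For completeness we include Sleziak's companion result, which does not depend on the Theorem. The retraction argument is his.

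**Proposition 3** ([8, Theorem 4.1 and Corollary 4.3]). *Every space embeds in a member of a coreflective class $\mathbf A$ if and only if $\mathbf A$ contains all the spaces $\mathcal P(I)$. Hence these spaces generate the smallest such class.*

*Proof.* Suppose that $\mathcal P(I)$ is a subspace of $Z\in\mathbf A$. Extend each $U_i$ to an open set $V_i\subseteq Z$. The map $z\mapsto\{i:z\in V_i\}$ is a continuous retraction onto $\mathcal P(I)$, hence a quotient map. So $\mathcal P(I)\in\mathbf A$.

Conversely, suppose that $\mathbf A$ contains every $\mathcal P(I)$. Given a nonempty space $X$ with subbase $\mathcal B$, let $D$ be its underlying set with the indiscrete topology. Then $x\mapsto(t(x),x)$ embeds $X$ in $\mathcal P(\mathcal B)\times D$.

The space $D$ is a quotient of a sum of Sierpiński spaces, one for each map from the Sierpiński space to $D$. So $D\in\mathbf A$. Since $D$ is indiscrete, $\mathcal P(\mathcal B)\times D$ is a quotient of the sum of its slices $\{a\}\times D$ and $\mathcal P(\mathcal B)\times\{d\}$. It therefore belongs to $\mathbf A$. ∎
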